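\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}\def\PGL{\mathrm{PGL}}\def\GL{\mathrm{GL}}
\def\F{\mathbb{F}}\def\cN{\mathcal{N}}\def\Nm{\mathrm{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}

\title{The weight distributions of linear sets\\ of rank $5$ in $\PG(1,q^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which weight distributions occur for $\F_q$-linear sets of rank $5$ in $\PG(1,q^n)$, for every prime power $q$ and every $n\geq5$. For $n=5$, there is such a set with $s$ points of weight $2$ and none of larger weight if and only if $s\in\{0,q,q+1,q+2,2q,2q+1,2q+2,q^2+1\}$, or $s\geq 2$ and $s$ is the number of rational points of an elliptic curve over $\F_q$. This proves a conjecture of De Boeck and Van de Voorde on the values $3q$ and $3q+1$. For $n=5$ we also count the $\GL(2,q^5)$-orbits of subspaces with each weight distribution.
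\end{abstract}

\section{Introduction}

\subsection{Linear sets and their weight distribution}

Let $U$ be a $k$-dimensional $\F_q$-subspace of $\F_{q^n}^2$. The points of $\PG(1,q^n)$ spanned by the non-zero vectors of $U$ form the \emph{$\F_q$-linear set} $L_U$ of \emph{rank} $k$. The \emph{weight} of a point $P$ is $w(P)=\dim_{\F_q}(U\cap P)$, and the \emph{weight distribution} records how many points have each weight. Since $\sum_P(q^{w(P)}-1)=q^k-1$, it suffices to list the points of weight larger than $1$. If there are none, $U$ and $L_U$ are \emph{scattered}. If there is just one, of weight $i$, then $L_U$ is an \emph{$i$-club}. We refer to \cite{polverino} for background and to \cite{BMZZ,SZZ} for linear sets with a prescribed number of points of weight larger than $1$.

The weight distributions in rank at most $4$ are known \cite{LV,DV}. In rank $5$, the strongest general statement that we know of is due to De Boeck and Van de Voorde.

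\begin{result}[{\cite[Main Theorem]{DV}}]\label{DV}
Let $L_U$ be a non-scattered linear set of rank $5$ in $\PG(1,q^5)$ with $|L_U|>1$. Its points of weight larger than $1$ are one point of weight $4$; or one point of weight $3$ and $0$, $q$ or $q^2$ points of weight $2$; or $s$ points of weight $2$, with $|s-q-1|\leq2\sqrt q$ or $s\in\{2q,2q+1,2q+2,3q,3q+1,q^2+1\}$.
\end{result}

These conditions are only necessary. In \cite{DV} several of the possibilities are constructed, and the cases $q\leq4$ are settled by computer. It is conjectured there that $3q$ and $3q+1$ occur only when they coincide with $2q+2$ or $q^2+1$. It is also remarked there that some values in the interval are excluded by the following result. We write $\cN_q$ for the set of numbers $|E(\F_q)|$, where $E$ is an elliptic curve over $\F_q$.

\begin{result}[{\cite[Theorem 4.1]{waterhouse}}]\label{waterhouse}
Let $q=r^k$ with $r$ prime, and let $t$ be an integer. Then $q+1-t\in\cN_q$ if and only if one of the following holds:
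\begin{enumerate}[(a)]
\item $r\nmid t$ and $t^2\leq4q$;
\item $k$ is even, and $t^2=4q$, or $t^2=q$ and $r\not\equiv1\pmod3$, or $t=0$ and $r\not\equiv1\pmod 4$;
\item $k$ is odd, and $t=0$, or $t^2=rq$ and $r\in\{2,3\}$.
\end{enumerate}
\end{result}

We give necessary and sufficient conditions, and we drop the hypothesis $n=5$.

\begin{rtheorem}
Let $q$ be a prime power and $n\geq5$. The weight distributions of the $\F_q$-linear sets of rank $5$ in $\PG(1,q^n)$ with more than one point are exactly the following, where only the points of weight larger than $1$ are listed.
\begin{enumerate}[(a)]
\item One point of weight $4$.
\item One point of weight $3$ and $s$ points of weight $2$, where $s\in\{0,q,q^2\}$, or $s=1$ and $n\geq6$, or $s=q^3$ and $3\mid n$.
\item Exactly $s$ points of weight $2$, where
\begin{enumerate}[(i)]
\item $s\in(\cN_q\setminus\{1\})\cup\{0,q,q+1,q+2,2q,2q+1,2q+2\}$, or
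\item $s\in\{1,2,3,4,5\}$ and $n\geq6$, or
\item $s=q^2+1$ and $n$ is divisible by $2$ or by $5$, or
\item $s=q^2+q+1$ and $4\mid n$.
\end{enumerate}
\end{enumerate}
\end{rtheorem}
\begin{proof}
Parts (a) and (b) are Theorem \ref{weight3}. The necessity of (c) follows from Theorems \ref{caseB}, \ref{caseC}, \ref{caseD} and \ref{caseAE}, and its sufficiency is Theorem \ref{existence}.
\end{proof}

As $3q>q+1+2\sqrt q$, the conjecture follows.

\begin{corollary}
In $\PG(1,q^5)$, the value $s=3q$ occurs in (c) only for $q=2$, and the value $s=3q+1$ only for $q=3$.
\end{corollary}

For $n=5$ we can also say how often each distribution occurs. Call two subspaces of $\F_{q^n}^2$ \emph{equivalent} if they lie in the same $\GL(2,q^n)$-orbit. For $s\geq1$ and $t=q+1-s$, put
\[
h(s)=\sum_{|E(\F_q)|=s}\frac1{|\Aut_{\F_q}E|},\qquad s_5=q^5+1-(t^5-5qt^3+5q^2t),
\]
where the sum runs over $\F_q$-isomorphism classes of elliptic curves. Each curve in the sum has $s_5$ points over $\F_{q^5}$. If $\gcd(t,q)=1$ and $t^2<4q$, then $2h(s)$ is the Hurwitz class number $H(4q-t^2)$; see \cite{KP,schoof}.

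\begin{theorem}\label{count}
The $5$-dimensional $\F_q$-subspaces of $\F_{q^5}^2$ form $q^6+2q^4+q^3+4q^2+2q+5$ equivalence classes, distributed as follows.
\begin{enumerate}[(a)]
\item One class has a point of weight $5$, and one has a point of weight $4$.
\item There are $q^2+1$, $q^2(q^2+1)$ and $q^2+1$ classes with a point of weight $3$ and respectively $0$, $q$ and $q^2$ points of weight $2$.
\item The number of classes with $s\geq1$ points of weight $2$ and none of larger weight is
\[
m(s)=h(s)(s-1)\left(\frac{s_5}{s}-1\right)+m_0(s),
\]
where $m_0(s)$ is the sum of the entries below whose label equals $s$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c||c|c}
\text{label}&\text{entry}&\text{label}&\text{entry}\\\hline
q&\frac12q(q+1)(q-2)(q^2+1)&2q&\frac12q(q+1)(q^2+1)\\
q+1&q^4-1&2q+1&(q+1)(q^2+1)\\
q+2&\frac12q^2(q-1)(q^2+1)&2q+2&\frac12q(q-1)(q^2+1)\\
q^2+1&1&&
\end{array}
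\]
Each of these classes consists of $|\GL(2,q^5)|/(q-1)$ subspaces.
\item There are $2q-2$ scattered classes.
\end{enumerate}
\end{theorem}

Theorem \ref{count} concerns subspaces. We do not count linear sets as point sets, since inequivalent subspaces can define the same point set.

\subsection{Explicit constructions}\label{constructions}

\begin{itemize}
\item Let $E:Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6$ be an elliptic curve over $\F_q$. Take $(\gamma,\tau)\in E(\F_{q^n})$ such that $1,\gamma,\tau,\gamma^2,\gamma\tau$ are linearly independent over $\F_q$. Then
\begin{equation}\label{weier}
U=\langle(1,0),(\gamma,0),(0,1),(\tau,\gamma),(\gamma^2,\tau)\rangle_{\F_q}
\end{equation}
has exactly $|E(\F_q)|$ points of weight $2$ and none of larger weight (Remark \ref{weierremark}). The independence holds whenever $[\F_q(\gamma,\tau):\F_q]\geq6$.
\item If $n$ is even, $\tau\notin\F_{q^2}$ and $\xi\notin\F_{q^2}+\F_{q^2}\tau$, then $\F_{q^2}^2+\F_q(\xi,\tau)$ has $q^2+1$ points of weight $2$ and none of larger weight (Theorem \ref{caseD}).
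\item Examples with a point of weight $3$ are given in the proof of Theorem \ref{weight3}.
\end{itemize}

\subsection{Connections with other research problems}

\subsubsection{Rank distance codes}
If $|L_U|>1$, a basis of $U$ forms the columns of a generator matrix of a non-degenerate $\F_{q^n}$-linear code of length $5$ and dimension $2$, and every such code arises in this way \cite{rand}. A point of weight $w$ corresponds to $q^n-1$ code words of rank $5-w$. So the Main Theorem lists the rank distributions of these codes for all $n\geq5$.

\subsubsection{Clubs}
By the Main Theorem, $2$-clubs of rank $5$ exist in $\PG(1,q^n)$, $n\geq5$, exactly when $n\geq6$. Their non-existence for $n=5$ was shown in \cite{DV}, by computer when $q\leq4$. Here it follows for all $q$ from B\'ezout's theorem.

\subsubsection{Maximum scattered linear sets}
Longobardi and Pepe \cite{LoPe} recently proved that every scattered linear set of rank $5$ in $\PG(1,q^5)$ is of pseudoregulus or Lunardon--Polverino type. Their proof builds on the work of Lia, Longobardi and Zanella \cite{LLZ}, which includes a computer search for $q\leq25$. Part (d) of Theorem \ref{count} is essentially their theorem. We obtain a different proof of it, without computer, by counting all the subspaces that are not scattered (Theorem \ref{scattered}).

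\subsection{The cases $q=2,3,4$}
For $q\leq4$, Theorem \ref{count} gives the following numbers of classes in $\F_{q^5}^2$ with $s$ points of weight $2$ and none of larger weight. The values of $s$ that occur are those found by computer in \cite{DV}.
\[
\begin{array}{c|ccccccccccc}
s&0&2&3&4&5&6&7&8&9&10&17\\\hline
q=2&2&5&25&40&20&5&&&&&\\
q=3&4&60&130&200&198&160&70&30&&1&\\
q=4&6&270&220&1060&459&1308&300&590&125&102&1
\end{array}
\]

\subsection{Strategy for the proof of the Main Theorem}

\subsubsection{Cubic curves through a point over the extension field}
Following \cite{DV}, we fix one point of weight $2$ and describe the others by equations over $\F_q$. In the main case this leads, as in \cite{DV}, to a plane cubic over $\F_q$. The new ingredient is that this cubic passes through a point $p$ over $\F_{q^n}$ which is read off from $U$, and that every cubic through $p$ and a certain rational point arises. The first fact excludes triples of rational lines, which are the source of the values $3q$ and $3q+1$ in Result \ref{DV}. The second gives the constructions and the enumeration. We do not use Result \ref{DV}.

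\subsubsection{Overview of this paper}
Section \ref{equations} sets up the equations. Section \ref{large} treats points of weight at least $3$, and Section \ref{small} completes the proof of the Main Theorem. Theorem \ref{count} is proved in Section \ref{enumeration}.

\section{The equations for the points of weight 2}\label{equations}

From now on $K=\F_{q^n}$ with $n\geq5$, and $U$ is a $5$-dimensional subspace of $K^2$. Spans, dimensions and degrees of field elements or points are taken over $\F_q$, and \emph{rational} means defined over $\F_q$. For subspaces $S,T$ of $K$, the span of all products of an element of $S$ and an element of $T$ is denoted by $ST$.

\subsection{The subspaces $S$ and $T$}

Let $P$ be a point of $L_U$. Up to equivalence, $P=K\times0$. Write $U\cap P=S\times0$, and let $T$ be the projection of $U$ onto the second coordinate. Then $\dim S=w(P)$ and $\dim T=5-w(P)$. By rescaling the coordinates we may replace $(S,T)$ by any \emph{similar} pair $(\lambda S,\mu T)$, $\lambda,\mu\in K^*$.

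The next lemma is a small case of the theory of products of subspaces; compare \cite{BSZ}.

\begin{lemma}\label{products}
Let $S=\langle1,\gamma\rangle$ with $\gamma\notin\F_q$, and let $\dim T=3$. After replacing $T$ by a scalar multiple, one of the following holds.
\begin{enumerate}[(A)]
\item $\dim ST=6$.
\item $\dim ST=5$, $T=\langle1,\gamma,\tau\rangle$, and $1,\gamma,\tau,\gamma^2,\gamma\tau$ are independent.
\item $\dim ST=4$, $T=\langle1,\gamma,\gamma^2\rangle$, and $\deg\gamma\geq4$.
\item $\dim ST=4$, $T=\langle1,\gamma,\tau\rangle$, and $S=\F_{q^2}$.
\item $\dim ST=3$, and $S\subset T=\F_{q^3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $T'=\{t\in T\mid\gamma t\in T\}$ has dimension $6-\dim ST$. If $\dim ST=5$, scale so that $1\in T'$. If $\dim ST=4$, then the $2$-dimensional subspaces $T'$ and $\gamma T'$ of $T$ meet non-trivially, so we can scale to get $1,\gamma,\gamma^2\in T$. This gives (D) if $\deg\gamma=2$ and (C) otherwise. If $\dim ST=3$, then $T$ is a vector space over $\F_q(\gamma)$, which gives (E).
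\end{proof}

\subsection{A system of equations}\label{system}

Assume that $w(P)=2$ and $S=\langle1,\gamma\rangle$. Let $p=(p_0,p_1,p_2)$ be a basis of $T$; in cases (B)--(D) we take the basis displayed in Lemma \ref{products}. Then
\[
U=\langle(1,0),(\gamma,0),(\phi_0,p_0),(\phi_1,p_1),(\phi_2,p_2)\rangle
\]
for a vector $\phi\in K^3$, which is unique modulo $S^3=S\times S\times S$. A point $K(\lambda,1)$ has weight $3$ exactly when $\phi-\lambda p\in S^3$. Hence $U$ has a point of weight larger than $2$ if and only if $\phi$ lies in
\[
D=S^3+Kp.
\]
We put $W=K^3/D$. Using the standard dot and cross products, let $b=\phi\times p$. As $\phi$ varies, $b$ runs through all vectors of $K^3$ with $p\cdot b=0$. Consider the following equations in $x,u,v\in\F_q^3$:
\begin{gather}
x\cdot b=(u+\gamma v)\cdot p,\label{lin}\\
u\cdot x=v\cdot x=0.\label{quad}
\end{gather}
A \emph{solution} is a triple $(x,u,v)$ with $x\neq0$ that satisfies \eqref{lin} and \eqref{quad}, taken up to a factor in $\F_q^*$. It lies \emph{over} the point $x$ of $\PG(2,q)$. We also put $T_x=\{u\cdot p\mid u\in\F_q^3,\ u\cdot x=0\}$.

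\begin{lemma}\label{solutions}
If $\phi\notin D$, then the number $s$ of points of weight $2$ is one more than the number of solutions. There are $q^{4-\dim ST_x}$ solutions over $x$ if $x\cdot b\in ST_x$, and none otherwise.
\end{lemma}
\begin{proof}
A point of weight $2$ other than $P$ meets $U$ in a $2$-dimensional subspace that projects onto $T_x$ for a unique $x\in\PG(2,q)$. Fix $x$, and choose $y,y'\in\F_q^3$ with $y\times y'=x$. The $2$-dimensional subspaces of $U$ that project onto $T_x$ are the spaces
\[
\langle(y\cdot\phi+a,\ y\cdot p),\ (y'\cdot\phi+a',\ y'\cdot p)\rangle,\qquad a,a'\in S,
\]
and these are distinct. The determinant of the two spanning vectors is $x\cdot b-(a'y-ay')\cdot p$. As $a,a'$ run through $S$, the vector $a'y-ay'$ runs once through all $u+\gamma v$ satisfying \eqref{quad}. This proves the first claim. The second holds because $(u,v)\mapsto(u+\gamma v)\cdot p$ maps the $4$-dimensional space defined by \eqref{quad} onto $ST_x$.
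\end{proof}

Let $Z$ be the vector space of all triples satisfying \eqref{lin}. Its subspace $Z_0$, given by $x=0$, has dimension $6-\dim ST$. The image of $Z$ under $(x,u,v)\mapsto x$ is
\[
\Lambda=\{x\in\F_q^3\mid x\cdot b\in ST\},\qquad\text{and}\qquad\dim\Lambda\geq3-(n-\dim ST).
\]

\begin{lemma}\label{noline}
If $\phi\notin D$, then \eqref{quad} does not hold throughout any $2$-dimensional subspace of $Z$ that meets $Z_0$ trivially.
\end{lemma}
\begin{proof}
Suppose that $(x,u,v)$ and $(x',u',v')$ span such a subspace. Then $x,x'$ are independent and
\[
u\cdot x=u'\cdot x'=u\cdot x'+u'\cdot x=0.
\]
The pairs $(u,u')$ satisfying these equations form a $3$-dimensional space, so they are exactly the pairs $(c\times x,c\times x')$ with $c\in\F_q^3$. The same holds for $(v,v')$. Hence there is an $a\in S^3$ with $u+\gamma v=a\times x$ and $u'+\gamma v'=a\times x'$. By \eqref{lin}, the vector $(\phi+a)\times p$ is orthogonal to $x$ and $x'$, and it is also orthogonal to $p$. These three vectors form a $K$-basis of $K^3$, because the entries of $p$ are independent. So $\phi+a\in Kp$, a contradiction.
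\end{proof}

A \emph{section} is a linear map $x\mapsto(x,u(x),v(x))$ from $\Lambda$ to $Z$. It defines two quadratic forms on $\Lambda$,
\[
Q_1(x)=u(x)\cdot x,\qquad Q_2(x)=v(x)\cdot x.
\]
Sections exist, and any two differ by a linear map $\Lambda\to Z_0$. The next lemma is the key to the paper.

\begin{lemma}\label{key}
If $\Lambda=\F_q^3$, then
\begin{equation}\label{relation}
Q_1(p)+\gamma Q_2(p)=0.
\end{equation}
Conversely, every pair of ternary quadratic forms over $\F_q$ satisfying \eqref{relation} comes from a section for some $\phi$ with $\Lambda=\F_q^3$. Finally, $\phi\in D$ if and only if $\Lambda=\F_q^3$ and some section has $Q_1=Q_2=0$.
\end{lemma}
\begin{proof}
Extend $u$ and $v$ to $K$-linear maps. The identity $x\cdot b=(u(x)+\gamma v(x))\cdot p$ then holds for all $x\in K^3$, and $x=p$ gives \eqref{relation}.

Conversely, given $Q_1$ and $Q_2$, choose linear maps $u,v$ with $Q_1(x)=u(x)\cdot x$ and $Q_2(x)=v(x)\cdot x$, and define $b$ by the same identity. Then $p\cdot b=0$ by \eqref{relation}, so $b=\phi\times p$ for some $\phi$.

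If $\phi+c+\gamma d\in Kp$ with $c,d\in\F_q^3$, then $u(x)=c\times x$, $v(x)=d\times x$ is a section with $Q_1=Q_2=0$. The other implication follows from Lemma \ref{noline}.
\end{proof}

\subsection{Conics and cubics}

A \emph{conic} or \emph{cubic} is a non-zero ternary form over $\F_q$ of degree $2$ or $3$, up to a scalar; it may be reducible. We use the following facts from \cite[Chapter 11]{hirschfeld}. A non-singular cubic has a rational point and is an elliptic curve. An absolutely irreducible singular cubic has a single singular point, which is rational. It has $q$, $q+1$ or $q+2$ rational points according as this point is a split node, a cusp or a non-split node. Thus every absolutely irreducible cubic $C$ satisfies the Hasse bound
\begin{equation}\label{hasse}
(q^{d/2}-1)^2\leq|C(\F_{q^d})|\leq(q^{d/2}+1)^2\qquad(d\geq1).
\end{equation}

\begin{lemma}\label{twoconics}
The common zeros in $\PG(2,q)$ of two quadratic forms are at most four points, a non-degenerate conic, a line, a line and a point, two lines, or the whole plane.
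\end{lemma}
\begin{proof}
If the forms are coprime, use B\'ezout's theorem. If they share a rational linear factor, the set is the union of a line and the common zeros of two linear forms. Otherwise both are multiples of one form that is irreducible over $\F_q$, and its zeros are a non-degenerate conic or a single point.
\end{proof}

For $O\in\PG(2,q)$ and $p\in\PG(2,K)$, call $(O,p)$ \emph{admissible} if no conic contains both points. Then $p$ lies on no rational line. For $O=(0,0,1)$, admissibility says exactly that $p=(1,\gamma,\tau)$ with $\gamma,\tau$ as in case (B).

\begin{lemma}\label{residual}
Let $p\in\PG(2,K)$ be a point of degree $d\geq5$ on an absolutely irreducible cubic $C$. If $d\geq6$, then $(O,p)$ is admissible for all $O\in C(\F_q)$. If $d=5$, this fails for exactly one $O\in C(\F_q)$, and that point is non-singular.
\end{lemma}
\begin{proof}
A conic through $p$ contains the $d$ conjugates of $p$, and it meets $C$ in six points counted with multiplicity. This settles $d\geq6$. Let $d=5$. No four conjugates are collinear, so they lie on a unique curve of degree $2$, which is rational. Its intersection multiplicities with $C$ at the five conjugates are equal, and hence are $1$. There is therefore one further intersection point, of multiplicity $1$. It is rational and non-singular on $C$.
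\end{proof}

\section{Linear sets with a point of weight at least 3}\label{large}

The counting argument of this section also appears in the study of clubs in \cite[Section 3]{NPSZ}. For $n=5$ the statement is in \cite{DV}.

\begin{theorem}\label{weight3}
The weight distributions with a point of weight $3$ or $4$ are exactly those in parts (a) and (b) of the Main Theorem.
\end{theorem}
\begin{proof}
The weights of two distinct points add up to at most $5$. So a point of weight $4$ is the only point of weight larger than $1$, and $S\times\F_q$ with $\dim S=4$ is an example.

Let $w(P)=3$. We may take $T=\langle1,\gamma\rangle$ and $U=(S\times0)+\langle(\phi_0,1),(\phi_1,\gamma)\rangle$. Put $b=\gamma\phi_0-\phi_1$. The points of weight $2$ correspond to the pairs $a,a'\in S$ with $\gamma(\phi_0+a)=\phi_1+a'$. Their number is $q^{6-\dim ST}$ if $b\in ST$, and $0$ otherwise. Now $\dim ST=6$ requires $n\geq6$, and $\dim ST=3$ requires $3\mid n$ by Lemma \ref{products} applied to $(T,S)$. So the conditions in (b) are necessary.

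For examples, let $\deg\gamma=n$ and $b=0$. The spaces $S=\langle1,\gamma,\gamma^2\rangle$, $\langle1,\gamma,\gamma^3\rangle$ and, if $n\geq6$, $\langle1,\gamma^2,\gamma^4\rangle$ give $s=q^2$, $q$ and $1$. The first space with $b\notin ST$ gives $s=0$. If $3\mid n$, then $T\subset S=\F_{q^3}$ and $b=0$ give $s=q^3$.
\end{proof}

\section{Linear sets in which all weights are at most 2}\label{small}

We use the notation of Subsection \ref{system} and put $O=(0,0,1)$. Whenever we speak of the number $s$ of points of weight $2$, we assume that $\phi\notin D$.

\subsection{When $\dim ST=5$}

\begin{theorem}\label{cubic}
In case (B), the assignment $\phi\mapsto G=X_0Q_1+X_1Q_2$ is a linear bijection from the subspace of $W$ on which $\Lambda=\F_q^3$ onto the space of cubic forms over $\F_q$ vanishing at $O$ and $p$. If $G\neq0$ defines the cubic $C$, then
\[
s=\begin{cases}|C(\F_q)|&\text{if $O$ is a non-singular point of $C$,}\\|C(\F_q)|+q&\text{if $O$ is a singular point of $C$.}\end{cases}
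\]
\end{theorem}
\begin{proof}
The space $Z_0$ is spanned by the triple with $u=(0,1,0)$ and $v=(-1,0,0)$. So a change of section adds $(lX_1,-lX_0)$ to $(Q_1,Q_2)$, where $l$ is an arbitrary linear form. Hence $G$ does not depend on the section, and it depends linearly on $\phi$. Moreover $G=0$ exactly when some section has $Q_1=Q_2=0$, that is, when $\phi\in D$. The forms $X_0Q_1+X_1Q_2$ are all the cubic forms vanishing at $O$, and \eqref{relation} says that $G(p)=0$. The first claim now follows from Lemma \ref{key}.

The solutions over $x$ correspond to the $c\in\F_q$ with
\[
Q_1(x)+cx_1=Q_2(x)-cx_0=0.
\]
For $x\neq O$ there is one such $c$ if $G(x)=0$, and none otherwise. For $x=O$ there are $q$ if $Q_1(O)=Q_2(O)=0$, which means that $O$ is singular, and none otherwise. Apply Lemma \ref{solutions}.
\end{proof}

\begin{remark}\label{weierremark}
For the subspace \eqref{weier} we have $\phi=(0,\tau,\gamma^2)$ and $b=(\tau^2-\gamma^3,\gamma^2,-\tau)$. A section is $u(x)=(a_6x_0,a_4x_0,-a_3x_0-x_2)$, $v(x)=(0,a_2x_0+x_1,-a_1x_0)$. Then $G=0$ is the homogenised equation of $E$, so $s=|E(\F_q)|$.
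\end{remark}

\begin{theorem}\label{caseB}
In case (B), the number $s$ satisfies (c)(i) or (c)(ii) of the Main Theorem.
\end{theorem}
\begin{proof}
First let $\Lambda=\F_q^3$, and let $C$ be as in Theorem \ref{cubic}. Recall that $(O,p)$ is admissible.

\textit{Case 1: $C$ is absolutely irreducible.} Then $s\in\cN_q\cup\{q,q+1,q+2\}$ if $O$ is non-singular, and $s\in\{2q,2q+1,2q+2\}$ if $O$ is singular. If $n=5$, then $p$ has degree $5$, so Lemma \ref{residual} provides a rational point of $C$ other than $O$, and $s\neq1$.

\textit{Case 2: $G=lQ$ with $l$ a rational linear form.} As $p$ is on no rational line, $Q(p)=0$ and $Q$ is irreducible over $\F_q$. By admissibility $Q(O)\neq0$, so $O$ is non-singular. Hence $s\in\{2q,2q+1,2q+2\}$ if $Q$ is non-degenerate, and $s\in\{q+1,q+2\}$ if $Q$ is a pair of conjugate lines.

\textit{Case 3: $C$ consists of three conjugate lines.} All three contain $O$, which is singular and is the only rational point. So $s=q+1$.

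Now let $\dim\Lambda\leq2$. Then $n\geq6$ and $\dim Z\leq3$. The points of $\PG(Z)$ satisfying \eqref{quad} are the solutions and the point $\PG(Z_0)$, so there are $s$ of them. They do not fill a plane, by Lemma \ref{noline}. By Lemma \ref{twoconics}, $s\leq4$ or $s\in\{q+1,q+2,2q+1\}$.
\end{proof}

\subsection{When $\dim ST=4$}

In case (C), the space $Z_0$ consists of the triples with $u=(0,c_1,c_2)$ and $v=(-c_1,-c_2,0)$. So the solutions over $x\in\PG(\Lambda)$ correspond to the $c\in\F_q^2$ with
\[
M(x)c+Q(x)=0,\qquad M(x)=\begin{pmatrix}x_1&x_2\\-x_0&-x_1\end{pmatrix},\quad Q=\begin{pmatrix}Q_1\\Q_2\end{pmatrix}.
\]
Let $\Gamma$ be the non-degenerate conic $\det M=X_0X_2-X_1^2=0$. Over a point of $\PG(\Lambda)$ outside $\Gamma$ there is exactly one solution. At a point $x=(y_0^2,y_0y_1,y_1^2)$ of $\Gamma\cap\PG(\Lambda)$, the image of $M(x)$ is spanned by $(y_1,-y_0)^T$. So there are $q$ solutions over $x$ if $y_0Q_1(x)+y_1Q_2(x)=0$, and none otherwise. In the former case we call $x$ \emph{special}.

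\begin{theorem}\label{caseC}
In case (C), if $\phi\notin D$, there is at most one special point, and the following hold.
\begin{enumerate}[(a)]
\item If $\dim\Lambda\leq1$, then $n\geq6$ and $s\in\{1,2,q+1\}$.
\item If $\PG(\Lambda)$ is a line meeting $\Gamma$ in $j$ rational points, then $s=q+2-j$ if there is no special point, and $s=2q+2-j$ otherwise.
\item If $\Lambda=\F_q^3$, then either $\deg\gamma=4$ and $s=q^2+q+1$, or $\deg\gamma=5$ and $s=q^2+1$.
\end{enumerate}
Moreover, the subspace $W_0$ of $W$ on which $\Lambda=\F_q^3$ has dimension $2$ if $\deg\gamma=4$ and dimension $1$ if $\deg\gamma=5$.
\end{theorem}
\begin{proof}
Suppose that $x$ and $x'$ are distinct special points, and restrict all forms to $\langle x,x'\rangle$. There $\det M$ is a non-zero quadratic form with zeros $x$ and $x'$. Both entries of $(\adj M)Q$ vanish at $x$ and $x'$, since at these points $Q$ lies in the image of $M$ and $(\adj M)M=0$. Hence the entries of $c=-(\adj M)Q/\det M$ are linear forms, and $Mc+Q=0$ identically. This contradicts Lemma \ref{noline}. Parts (a) and (b) now follow from Lemma \ref{solutions}.

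Let $\Lambda=\F_q^3$, and consider the binary quintic form
\[
f=Y_0Q_1(Y_0^2,Y_0Y_1,Y_1^2)+Y_1Q_2(Y_0^2,Y_0Y_1,Y_1^2).
\]
It is independent of the section and linear in $\phi$, and it is zero for $\phi\in D$. For $\phi\notin D$ its rational zeros are the special points, so $f\neq0$. Equation \eqref{relation} says that $f(1,\gamma)=0$. Every binary quintic can be written in the displayed form. So, by Lemma \ref{key}, $\phi\mapsto f$ is a bijection from $W_0$ onto the space of binary quintics over $\F_q$ vanishing at $(1,\gamma)$.

This gives the last statement, and shows that $\deg\gamma\leq5$ in (c). A non-zero $f$ has exactly one rational zero if $\deg\gamma=4$, and none if $\deg\gamma=5$. As $q^2$ points of $\PG(2,q)$ lie outside $\Gamma$, part (c) follows.
\end{proof}

\begin{theorem}\label{caseD}
In case (D), $n$ is even, and either $s\in\{1,2,q+1,q+2,q^2+1\}$, or $s=q^2+q+1$ and $4\mid n$. The value $q^2+1$ occurs for every even $n\geq6$.
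\end{theorem}
\begin{proof}
We have $ST_O=S$, and $ST_x=S+S\tau=ST$ for $x\neq O$.

If $b_2\in S$, there are $q^2$ solutions over $O$. Together with $P$ they give $q^2+1$ points of weight $2$, which cover the $4$-dimensional space $U\cap(K\times S)$. Every $2$-dimensional subspace of $U$ meets this space non-trivially, so $s=q^2+1$. For an example take $\phi=(0,0,\xi)$ with $\xi\notin ST$; then $b_2=0$ and $\phi\notin D$.

If $b_2\notin S$, then $s=1+|\PG(\Lambda)\setminus\{O\}|$. This lies in $\{1,2,q+1,q+2\}$ unless $\Lambda=\F_q^3$, and in that case $s=q^2+q+1$ and all $b_i$ lie in $S+S\tau$. The identity $b_0+b_1\gamma+b_2\tau=0$ is then an equation of degree exactly $2$ for $\tau$ over $\F_{q^2}$. As $\tau\notin\F_{q^2}$, we get $4\mid n$.
\end{proof}

\subsection{When $\dim ST$ is $6$ or $3$}

\begin{theorem}\label{caseAE}
In cases (A) and (E) we have $n\geq6$, and $s\leq5$ or $s\in\{q+1,q+2\}$.
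\end{theorem}
\begin{proof}
Clearly $n\geq6$. In case (A) we have $Z_0=0$, so the solutions correspond to the common zeros of $Q_1$ and $Q_2$ in $\PG(\Lambda)$. These contain no line, by Lemma \ref{noline}. By Lemma \ref{twoconics}, $s\leq5$ or $s=q+2$.

In case (E), $\gamma$ has degree $3$, so $ST_x=T$ for all $x$ and $s=1+q|\PG(\Lambda)|$. Suppose that $\Lambda$ contains independent vectors $x,x'$. Then $x,x',p$ form a basis of $\F_{q^3}^3$, and their dot products with $b$ lie in $\F_{q^3}$. Hence $b\in\F_{q^3}^3$ and $\Lambda=\F_q^3$. This gives $s=q^3+q^2+q+1$, contradicting $s(q^2-1)\leq q^5-1$. So $s\in\{1,q+1\}$.
\end{proof}

\subsection{All values occur}

\begin{theorem}\label{existence}
Every value of $s$ in part (c) of the Main Theorem occurs.
\end{theorem}
\begin{proof}
For $s=0$, take a $5$-dimensional subspace of $\{(x,x^q)\mid x\in K\}$. The values in (iii) and (iv) occur by Theorems \ref{caseC} and \ref{caseD}.

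\textit{The non-zero values in (i).} Let $C$ be an absolutely irreducible cubic. We claim that $C(K)$ contains a point $p$ of degree $5$ if $n=5$, and of degree at least $6$ if $n\geq6$. For $n=5$ this follows from \eqref{hasse}, as $q^{5/2}-1>q^{1/2}+1$. For $n\geq6$, the points of $C(K)$ of degree at most $5$ lie in at most three sets $C(\F_{q^d})$ with $d\leq n/2$. Since $q^{n/4}\geq2^{3/2}>1+\sqrt3$, we have
\[
3(q^{n/4}+1)^2<(q^{n/2}-1)^2,
\]
and the claim follows.

Choose a rational point of $C$ that forms an admissible pair with $p$, move it to $(0,0,1)$ by an element of $\PGL(3,q)$, and apply Theorem \ref{cubic}. By Lemma \ref{residual}, we can choose any rational point if $n\geq6$, and any but one non-singular point if $n=5$. Non-singular cubics thus give all of $\cN_q$ if $n\geq6$, and $\cN_q\setminus\{1\}$ if $n=5$. This includes $q$ and $q+2$. A cuspidal cubic has $q\geq2$ non-singular rational points, so it gives $q+1$. Choosing the singular point of a singular cubic gives $2q$, $2q+1$ and $2q+2$.

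\textit{The values in (ii).} For $q\leq3$ they lie in $\cN_q$ by Result \ref{waterhouse}, so let $q\geq4$. Put $Q_1=X_0X_2-X_1^2$. Choose $Q_2$ such that $Q_2(Y_0^2,Y_0Y_1,Y_1^2)$ is a non-zero quartic form with exactly $s-1$ zeros in $\PG(1,q)$. Then $Q_1$ and $Q_2$ are coprime and have $s-1$ common zeros in $\PG(2,q)$.

The forms $l_1Q_1+l_2Q_2$, with $(l_1,l_2)$ a non-zero pair of rational linear forms, define $(q^6-1)/(q-1)$ cubics. Each has at most $3(q^n+1)$ points over $K$. Together they cover at most $(q^6-1)(q^n+1)<q^{2n}$ points, so some $p\in\PG(2,K)$ lies on none of them. The six elements $p_iQ_j(p)$ are then independent. So $\gamma=-Q_1(p)/Q_2(p)$ and $T=\langle p_0,p_1,p_2\rangle$ are as in case (A), and \eqref{relation} holds. Lemma \ref{key} provides a $\phi$ whose unique section gives $Q_1$ and $Q_2$. In particular $\phi\notin D$, and there are $s$ points of weight $2$ by Lemma \ref{solutions}.
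\end{proof}

\section{The number of equivalence classes for $n=5$}\label{enumeration}

In this section $n=5$, and we write
\[
\theta=\frac{q^5-1}{q-1},\qquad\rho=q^5-q,\qquad g=\frac{|\GL(2,q^5)|}{q-1}=(q-1)q^5(q^5+1)\theta^2.
\]
The field $K$ has $(q^2+1)\theta$ subspaces of dimension $2$ and as many of dimension $3$. The group $K^*/\F_q^*$ acts freely on them. So the pairs $(S,T)$ of dimensions $(2,3)$ form $(q^2+1)^2$ similarity classes, each of size $\theta^2$. By Lemma \ref{products}, $q^2+1$ of these classes are in case (C), and the other $q^2(q^2+1)$ are in case (B).

\subsection{When there is a point of weight at least 3}

\begin{proof}[Proof of Theorem \ref{count}(a) and (b)]
Here the point $P$ of largest weight is unique, so the similarity class of $(S,T)$ is an invariant of $U$. If $w(P)\geq4$, there is one similarity class for each weight, and $U$ is equivalent to $S\times T$.

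Let $w(P)=3$, and use the notation in the proof of Theorem \ref{weight3}. Two pairs $(\phi_0,\phi_1)$ give the same $b$ modulo $ST$ exactly when they differ by an element of $S^2+K(1,\gamma)$, and then the subspaces are equivalent. If $\dim ST=5$, there is thus one class, and it has $s=q$. If $\dim ST=4$, then $\F_q^*$, acting on the first coordinate, is transitive on the non-zero elements of $K/ST$. So there are two classes, with $s=q^2$ and $s=0$.
\end{proof}

Choosing $P$, $S$, $T$ and $\phi$ in turn shows that the number of subspaces with a point of weight $5$, $4$ or $3$ is
\begin{equation}\label{heavy}
(q^5+1)\left(1+q\theta^2+q^4(q^2+1)^2\theta^2\right).
\end{equation}

\subsection{When the largest weight is 2}

\begin{lemma}\label{stabiliser}
If the largest weight is $2$, then the stabiliser of $U$ in $\GL(2,q^5)$ is $\F_q^*$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the $\F_q$-algebra of $K$-linear maps of $K^2$ that send $U$ into $U$. If an element of $\mathcal A$ had rank one, with kernel $R$ and image $R'$, then $5\leq w(R)+w(R')\leq4$. So $\mathcal A$ is a division algebra. As $U$ is a vector space over it, $\dim\mathcal A\in\{1,5\}$. If $\dim\mathcal A=5$, then $\mathcal A^*$ is transitive on $U\setminus\{0\}$, so all points of $L_U$ have weight $2$. This is impossible, because $q^2-1$ does not divide $q^5-1$.
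\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(c)]
By Lemma \ref{stabiliser}, each class has $g$ members. So there are $sg\,m(s)$ pairs $(U,P)$, where $U$ is as in (c) and $w(P)=2$. There are $q^5+1$ choices for $P$ and $\theta^2$ pairs $(S,T)$ in each similarity class. Since $S^3\cap Kp=0$, we have $\dim W=4$, and each point of $\PG(W)$ comes from $(q-1)q^5$ equivalent subspaces. Hence $s\,m(s)$ is the number of ways to choose a similarity class and a point of $\PG(W)$ giving $s$ points of weight $2$.

\textit{The contribution of case (B).} Here $ST=K$, so always $\Lambda=\F_q^3$. By Theorem \ref{cubic}, the points of $\PG(W)$ correspond to the cubics through $O$ and $p$.

Since $\dim T'=1$ in the proof of Lemma \ref{products}, $T$ contains exactly one scalar multiple $S'$ of $S$. The points $p$ with $(O,p)$ admissible that give the class of $(S,T)$ are the bases of $T$ with $p_0,p_1\in S'$, up to $\F_q^*$. Their number is $q^2|\GL(2,q)|=|\PGL(3,q)|/(q^2+q+1)$. Now let $O$ vary over $\PG(2,q)$. The contribution is then the number of triples $(C,O,p)$ giving the value $s$, divided by $|\PGL(3,q)|$, where $C$ is a cubic through the admissible pair $(O,p)$.

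A point over $\F_{q^5}$ on a line defined over $\F_{q^2}$ or $\F_{q^3}$ lies on all conjugates of that line. As $p$ is not rational, the proof of Theorem \ref{caseB} leaves two possibilities. Either $C$ is absolutely irreducible, or it is the union of a non-degenerate conic through $p$ and a line through $O$. In the first case the choices for $O$ are given by Lemma \ref{residual}. In the second, the conic is the only one through $p$, so $O$ is any rational point of the line that is not on the conic. This gives the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l}
C&\#C/|\PGL(3,q)|&\#p&\#O\ \text{(value of $s$)}\\\hline
\text{non-singular, $s$ points}&h(s)&s_5-s&s-1\ (s)\\
\text{split node}&1/2&\rho&q-2\ (q),\quad1\ (2q)\\
\text{cusp}&1/(q-1)&\rho&q-1\ (q+1),\quad1\ (2q+1)\\
\text{non-split node}&1/2&\rho&q\ (q+2),\quad1\ (2q+2)\\
\text{conic and secant}&1/(2q-2)&\rho&q-1\ (2q)\\
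\text{conic and tangent}&1/(q^2-q)&\rho&q\ (2q+1)\\
\text{conic and external line}&1/(2q+2)&\rho&q+1\ (2q+2)
\end{array}
\]
The numbers of cubics are classical (see \cite{hirschfeld,schoof}); we recall how they are found.
\begin{itemize}
\item An elliptic curve $E$ with $s$ rational points has $s$ rational divisor classes of degree $3$, and hence $s|\PGL(3,q)|$ embeddings as a plane cubic. Two embeddings have the same image exactly when they differ by one of the $s|\Aut_{\F_q}E|$ automorphisms of the underlying curve.
\item The absolutely irreducible cubics singular at $(0,0,1)$ are $X_2f_2+f_3$, with coprime forms $f_2,f_3$ in $X_0,X_1$ of degrees $2$ and $3$. For a split node, a cusp and a non-split node there are respectively $\frac12q(q+1)$, $q+1$ and $\frac12q(q-1)$ choices for $f_2$ up to a scalar. There are then $q^2(q-1)^2$, $q^3(q-1)$ and $q^2(q^2-1)$ choices for $f_3$.
\item There are $|\PGL(3,q)|/(q^3-q)$ non-degenerate conics. Each has $\frac12q(q+1)$ secants, $q+1$ tangents and $\frac12q(q-1)$ external lines.
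\end{itemize}

\textit{The contribution of case (C).} Fix one of the $q^2+1$ classes. The map $\phi\mapsto b$ induces a linear map $W\to(K/ST)^3\cong\F_q^3$. Its kernel $W_0$ has dimension $1$ by Theorem \ref{caseC}, so it is surjective. The point $\PG(W_0)$ gives $s=q^2+1$. For every line $\ell$ of $\PG(2,q)$, exactly $q$ points of $\PG(W)$ have $\PG(\Lambda)=\ell$. Together with $\PG(W_0)$ they form a line $\PG(W_\ell)$.

Let $x=(y_0^2,y_0y_1,y_1^2)\in\ell\cap\Gamma$. Then $ST_x=(y_0\gamma-y_1)T$ has codimension $1$ in $ST$. The map $W_\ell\to ST/ST_x$, $\phi\mapsto x\cdot b$, is linear, and it is well defined because $x\cdot(a\times p)=(x\times a)\cdot p\in ST_x$ for $a\in S^3$. It is non-zero on $W_0$, where there are no special points. So $x$ is special for exactly one of the $q$ points. Distinct $x$ give distinct points, as there is at most one special point.

By Theorem \ref{caseC}(b), each secant therefore contributes $q-2$ times to $s=q$ and twice to $s=2q$. Each tangent contributes $q-1$ times to $s=q+1$ and once to $s=2q+1$. Each external line contributes $q$ times to $s=q+2$.

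\textit{Conclusion.} The non-singular cubics contribute $h(s)(s-1)(s_5-s)$ to $s\,m(s)$. The other contributions are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
s&\text{case (B)}&\text{case (C)}\\\hline
q&\frac12(q-2)\rho&\frac12q(q+1)(q-2)(q^2+1)\\
q+1&\rho&(q^2-1)(q^2+1)\\
q+2&\frac12q\rho&\frac12q^2(q-1)(q^2+1)\\
2q&\rho&q(q+1)(q^2+1)\\
2q+1&2\rho/(q-1)&(q+1)(q^2+1)\\
2q+2&\rho&0\\
q^2+1&0&q^2+1
\end{array}
\]
Adding each row and dividing by $s$ gives the entries in Theorem \ref{count}(c).
\end{proof}

\subsection{The scattered subspaces}

We need the first cases of the moment formulas of Birch and Ihara.

\begin{result}[{\cite{birch,ihara}; see \cite[Theorem 2]{KP}}]\label{moments}
For every prime power $q$, the sum $\sum_sh(s)(q+1-s)^k$ is $0$ for odd $k$. For $k=0,2,4$ it equals $q$, $q^2-1$ and $2q^3-3q-1$, respectively.
\end{result}

Let $\Nm$ be the norm from $K$ to $\F_q$. For $j\in\{1,2\}$ and $\Nm(\delta)\neq1$, put $f_{j,\delta}(x)=x^{q^j}+\delta x^{q^{5-j}}$ and $U_{j,\delta}=\{(x,f_{j,\delta}(x))\mid x\in K\}$. These subspaces are scattered \cite{LuPo,sheekey}. They are of pseudoregulus type if $\delta=0$ and of Lunardon--Polverino type otherwise.

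\begin{theorem}[cf.\ \cite{LoPe}]\label{scattered}
Choose one $\delta$ of each norm in $\F_q\setminus\{1\}$. The resulting $2q-2$ subspaces $U_{j,\delta}$ represent each class of scattered $5$-dimensional subspaces exactly once.
\end{theorem}
\begin{proof}
With $t=q+1-s$ we have
\[
\frac{s_5}s=t^4+(q+1)t^3+(q^2-3q+1)(t^2+(q+1)t)+q^4-q^3+q^2-q+1.
\]
Result \ref{moments} gives $\sum h(s)s_5/s=q^5-q^2+q-2$ and $\sum h(s)(s_5-s)=q\rho$. Hence
\[
\sum_sh(s)(s-1)\left(\frac{s_5}s-1\right)=q\rho-(q^5-q^2+q-2)+q=q^6-q^5+2.
\]
The entries defining $m_0$ add up to $q^5+q^4+q^3+q^2+1$, so
\begin{equation}\label{total}
\sum_{s\geq1}m(s)=q^6+q^4+q^3+q^2+3.
\end{equation}
The number of all $5$-dimensional subspaces of $K^2$ is
\[
(q^5+1)(q^4+1)(q^6+q^3+1)(q^4+q^2+1)\,\frac{q^7-1}{q-1}.
\]
Subtracting \eqref{heavy} and $g$ times \eqref{total}, and expanding, we find that there are exactly
\[
2(q-2)g+2g/\theta
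\]
scattered subspaces. We show that the listed classes account for all of them.

Suppose that the invertible map $(x,y)\mapsto(\alpha x+\beta y,\kappa x+\mu y)$ sends $U_{j,\delta}$ to $U_{k,\epsilon}$. Then
\[
\kappa x+\mu f_{j,\delta}(x)=f_{k,\epsilon}(\alpha x+\beta f_{j,\delta}(x))\qquad\text{for all }x\in K,
\]
and we compare coefficients modulo $x^{q^5}-x$.

If $j=k$, the coefficient of $x^{q^{2j}}$ gives $\beta=0$. The others then give $\kappa=0$, $\mu=\alpha^{q^j}$ and $\mu\delta=\epsilon\alpha^{q^{5-j}}$. So $\Nm(\delta)=\Nm(\epsilon)$. Taking $\epsilon=\delta$, we see that the stabiliser of $U_{j,\delta}$ has order $q-1$ if $\delta\neq0$, and order $q^5-1$ if $\delta=0$.

If $j=1$ and $k=2$, we get $\kappa=0$ and
\[
\mu=(\beta\delta)^{q^2},\qquad\mu\delta=\epsilon\beta^{q^3},\qquad\alpha^{q^2}=-\epsilon(\beta\delta)^{q^3},\qquad\beta^{q^2}=-\epsilon\alpha^{q^3}.
\]
Here $\mu\neq0$, so $\beta\neq0$. The first two equations give $\epsilon=\beta^{q^2-q^3}\delta^{q^2+1}$, and the last two give $\beta^{q^2}=\epsilon^{q+1}(\beta\delta)^{q^4}$. Together they force $\Nm(\delta)=1$, which is excluded.

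So the listed classes are distinct. There are $2(q-2)$ of size $g$ and two of size $g/\theta$, as required.
\end{proof}

This proves part (d) of Theorem \ref{count}. Adding the numbers in (a), (b) and (d) to \eqref{total} gives the total number of classes.

\end{document}
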